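# The sharp radius for uniqueness and stochastic computation of Riemannian p-means, 1 < p < 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<2$ and let $M$ have sectional curvature at most 1. Arnaudon, Dombry, Phan and Yang proved that a stochastic gradient algorithm converges to the $p$-mean of a measure supported in a ball of radius less than $\pi/4$ and less than half the injectivity radius. We replace $\pi/4$ by the optimal constant $r_p$. It is defined by an explicit two-variable maximization and satisfies $\pi/4+\arctan\sqrt{p-1}<r_p<\pi/2$. Up to and including radius $r_p$, the $p$-mean is unique and the algorithm converges to it. At every larger radius both statements fail on the sphere. We also extend the functional central limit theorem to all radii below $r_p$, allowing the $p$-mean to lie in the support.

## 1. Introduction and results

Let $M$ be a complete connected Riemannian manifold of dimension $d\ge2$, with distance $\rho$ and sectional curvature at most 1. Other positive upper bounds follow by scaling. Put $r_M=\frac12\min\{\operatorname{inj}M,\pi\}$ and $\log_x=\exp_x^{-1}$.

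A *$p$-mean* of a compactly supported probability measure $\mu$ is a minimizer over $M$ of
$$H(x)=\int\rho(x,y)^p\,\mu(dy).$$
Throughout, $\mu$ is not a point mass. Given independent samples $P_k$ of law $\mu$ and steps $t_k>0$, the algorithm of [ADPY] is
$$X_k=\exp_{X_{k-1}}\big(-t_k\nabla\rho^p(\cdot,P_k)(X_{k-1})\big),\tag{1}$$
where the gradient is taken to be zero if $P_k=X_{k-1}$.

### Previous results

Afsari [A] proved that the $p$-mean is unique when $\mu$ is supported in a ball of radius $r<r_M$ if $p\ge2$, and of radius $r<\min\{r_M,\pi/4\}$ if $1\le p<2$. For $p=1$, measures carried by a geodesic are excluded. The main theorem of [ADPY] states that (1) converges almost surely and in $L^2$ under the same restrictions. That paper also proves a functional central limit theorem, assuming for $p<2$ that the $p$-mean lies outside $\operatorname{supp}\mu$.

Later work in positive curvature reaches radius $\pi/2$ for exponents $p\ge2$. Yokota [Y] proved uniqueness in CAT(1) spaces. For $p=2$, Schötz [S] obtained optimal variance inequalities, and Boukhateb, Brunel and Stromme [BBS] obtained error bounds for iterated barycenters. The error bounds of [S] for $1<p<2$ assume nonpositive curvature.

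General results on Riemannian stochastic gradient descent [B] concern smooth costs and give only convergence of the gradient to zero. The global method of [AM] is a different algorithm, based on simulated annealing. Flamand and Brunel [FB] extended the functional limit theorem of [ADPY] to convex objectives on $\mathbb R^d$ that are $C^2$ near the minimizer.

To my knowledge, $\pi/4$ has remained the best radius for $1<p<2$, both for uniqueness and for convergence of (1). It is the radius beyond which $H$ need not be convex on the ball.

### New results

For $0<s\le r<\pi/2$ and $0<\theta<\pi$, put
$$c=c(r,s,\theta)=\frac{\cos r-\cos s\cos\theta}{\sin s\sin\theta}.$$
For $\pi/4<r<\pi/2$, define
$$E(r,s,\theta)=\frac{-(1-c^2)\cot\theta}{c^2/\theta+c/(r-s)},\qquad 
Q(r)=\max_{\substack{0<s\le r\\ \pi/2\le\theta\le r+s}}E(r,s,\theta),\tag{2}$$
with $E=0$ when $s=r$.

**Proposition 1.** *$Q$ is an increasing homeomorphism from $(\pi/4,\pi/2)$ onto $(0,1)$. For $1<p<2$, the number*
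$$r_p:=Q^{-1}(p-1)$$
*satisfies*
$$\frac\pi4+\arctan\sqrt{p-1}<r_p<\frac\pi2,\qquad r_p-\frac\pi4\sim\Big(\frac{27(p-1)}{16}\Big)^{1/3}\quad(p\downarrow1).$$

For example, $r_{3/2}>80^\circ$, compared with the previous $45^\circ$. A rough numerical evaluation of (2), not used below, gives $r_{1.1}\approx73^\circ$ and $r_{3/2}\approx86^\circ$.

**Theorem A (uniqueness and convergence).** *Let $1<p<2$ and $\operatorname{supp}\mu\subset\bar B(a,r)$, where $r\le r_p$ and $r<r_M$. Fix $R\in(r,r_M)$ and put $K=\bar B(a,R)$.*

1. *$\mu$ has a unique $p$-mean $e$. It lies in $B(a,r)$ and is the only critical point of $H$ in $K$.*
2. *Suppose that $X_0\in K$, $\ p(2R)^{p-1}t_k\le R-r$, $\ \sum t_k=\infty$ and $\sum t_k^2<\infty$. Then $X_k\to e$ almost surely and in $L^2$.*

**Theorem B (sharpness).** *Put $r_1=\pi/4$. Let $1\le p<2$ and $r_p<r<\pi/2$. Every closed ball of radius $r$ in $\mathbb S^2$ contains three points, not on one great circle, with the following properties.*

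1. *Some probability measure with these three points as its support has at least two $p$-means.*
2. *For some such measure, there are a point $x_1$ of the ball and $\varepsilon,C>0$ such that $\bar B(x_1,\varepsilon)$ contains no $p$-mean, while (1) started at $x_1$ stays in $B(x_1,\varepsilon)$ forever with probability at least $1-C\sum t_k^2$.*

So the jump from $\pi/4$ to $\pi/2$ at $p=2$ in [A, ADPY] is not intrinsic: the optimal radius varies continuously between these values.

For the fluctuations, put $I=\int\rho(e,y)^{p-2}\mu(dy)\in(0,\infty]$. If $I<\infty$, define
$$\Lambda=\int\nabla^2\rho^p(\cdot,y)(e)\,\mu(dy),\qquad \Gamma=\operatorname{Cov}\big(\nabla\rho^p(\cdot,P_1)(e)\big),$$
and let $\lambda$ be the least eigenvalue of $\Lambda$.

**Theorem C (fluctuations).** *In Theorem A, suppose that $r<r_p$ and $t_k=\delta/k$ for large $k$.*

1. *If $I<\infty$, then $\lambda>0$. For every $\delta>1/(2\lambda)$,*
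$$\Big(\frac{\lfloor nt\rfloor}{\sqrt n}\log_eX_{\lfloor nt\rfloor}\Big)_{t>0}\Longrightarrow\Big(\delta\int_0^t(\tau/t)^{\delta\Lambda-\mathrm{Id}}\,\Gamma^{1/2}\,d\mathsf W_\tau\Big)_{t>0}$$
*in $\mathbb D((0,\infty),T_eM)$, where $\mathsf W$ is a standard Brownian motion.*
2. *If $I=\infty$, then $\sqrt k\,\rho(X_k,e)\to0$ in probability for every $\delta>0$.*

The limit process is the one in [ADPY]. The hypotheses there and in [FB] force $\delta>1/\lambda$. The threshold $1/(2\lambda)$ is the classical one in Euclidean stochastic approximation.

As in [A] for $p\ge2$, we prove that the Hessian is positive *at critical points* and then argue topologically. The main new ingredient is the sharp inequality of Section 3. From now on, $q=p-1$.

## 2. Proof of Proposition 1

Write $h=r-s$. On the compact domain in (2) we have $0<c\le1$. The function $E$ is continuous and the domain varies continuously with $r$. Hence $Q$ is continuous and positive.

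Fix $h>0$ and $\theta>\pi/2$. As $r$ increases, the constraint $\theta\le2r-h$ persists, and
$$c=\frac{\cos r+\cos(r-h)|\cos\theta|}{\sin(r-h)\sin\theta}$$
strictly decreases. So $E$, and hence $Q$, strictly increases. As $r\uparrow\pi/2$, $E$ increases to
$$h\cot h\,\frac{1-c^2}{1+ch/\theta},\qquad c=-\tan h\cot\theta .$$
This is less than 1 and tends to 1 as $h\to0$. Thus $Q<1$ and $Q(r)\to1$.

With $\omega=-\cos\theta$, we have $-\cot\theta/c=\omega\sin s/(\cos r+\omega\cos s)$. This increases with $\theta$ and equals $-\cot(r+s)$ at $\theta=r+s$, where $c=1$. At a maximizer in (2), therefore,
$$Q(r)\le h\tan(2r-\tfrac\pi2-h)<\tan h\,\tan(2r-\tfrac\pi2-h)\le\tan^2(r-\tfrac\pi4).$$
This gives $Q(\pi/4+)=0$ and the lower bound for $r_p$.

Finally, put $r=\pi/4+\varepsilon$, $x=\theta-\pi/2$ and $y=r+s-\theta$. The domain becomes $h,x,y\ge0$, $h+x+y=2\varepsilon$. As $\varepsilon\to0$, we have $1-c^2=(2+o(1))y$ and $E=(2+o(1))hxy$ uniformly. Hence $Q(r)\sim16\varepsilon^3/27$. ∎

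## 3. The key inequality

Fix $0\le s<r\le r_p$ and unit vectors $n,v\in\mathbb R^d$. Call $(\theta,u)\in(0,\pi)\times\mathbb S^{d-1}$ *admissible* if
$$\cos r\le\cos s\cos\theta+\sin s\sin\theta\,\langle u,n\rangle.\tag{3}$$
These pairs are the polar coordinates of a spherical ball of radius $r$, seen from a point at distance $s$ from its centre. In particular $\theta\le r+s$. Put
$$g_q(\theta,u)=\frac q\theta\langle u,v\rangle^2+\big(1-\langle u,v\rangle^2\big)\cot\theta .$$

**Lemma 2.** *Let $\nu$ be a nonzero finite measure on admissible pairs with $\int u\,d\nu=0$. Then $\int g_q\,d\nu\ge0$. If the integral is zero, then $r=r_p$, $s>0$, $v=\pm n$, and (3) is an equality $\nu$-almost everywhere.*

*Proof.* If $r+s\le\pi/2$, then $g_q\ge0$, and $g_q$ can vanish only when $u=n$. Since $\int u\,d\nu=0$, the integral is positive.

Assume now that $r+s>\pi/2$, so $s>0$. Put $h=r-s$ and
$$q_0=\max_{\pi/2\le\theta\le r+s}E(r,s,\theta),\qquad\text{so that}\quad 0<q_0\le Q(r)\le q.$$
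The maximum is attained at an interior point $\theta_*$, because $E$ vanishes at both endpoints.

The function $\theta\mapsto c(r,s,\theta)$ is strictly increasing, with values $-1$ at $h$ and $1$ at $r+s$. So (3) says that $\theta\le\Theta(u)$, where $c(r,s,\Theta(u))=\langle u,n\rangle$. Since $g_q$ strictly decreases in $\theta$,
$$g_q(\theta,u)\ge g_{q_0}(\Theta(u),u).\tag{4}$$
We shall construct a vector $w$ such that $g_{q_0}(\Theta(u),u)+\langle w,u\rangle\ge0$ for every unit vector $u$.

*Step 1: stereographic coordinates.* For $\theta\in[h,r+s]$, put $T=\tan^2(\theta/2)\in[A,B]$, where $A=\tan^2(h/2)$ and $B=\tan^2((r+s)/2)$. Put
$$\beta=\sqrt{AB}=\frac{\cos s-\cos r}{\cos s+\cos r},\qquad b=\frac{\sqrt B-\sqrt A}2=\frac{\sin s}{\cos s+\cos r}.$$
If $T_*$ corresponds to $\theta_*$, then $A<\beta<1<T_*<B$. Direct substitution gives
$$2b\sqrt T\,c=T-\beta,\qquad W:=b^2T(1-c^2)=\tfrac14(B-T)(T-A),$$
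$$2\sqrt T\cot\theta=1-T,\qquad \frac{2\sqrt T}\theta=\Phi(T):=\frac{\sqrt T}{\arctan\sqrt T}.$$
With $m=q_0/(bh)$, define
$$U(T)=q_0\Phi(T)+m(T-\beta),\qquad N(T)=1-T+m(T-\beta).$$
Then $U=2q_0\sqrt T(1/\theta+c/h)$, so $U(A)=0$.

*Step 2: a concavity property.* The function $1/\Phi(T)=\int_0^1(1+x^2T)^{-1}dx$ is a Stieltjes function. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function [SSV, Theorems 7.3 and 6.2]. That is,
$$\Phi(T)=a_0+a_1T+\int_{(0,\infty)}\frac T{T+x}\,\sigma(dx)$$
with $a_0,a_1\ge0$ and a positive measure $\sigma$ satisfying $\int(1+x)^{-1}d\sigma<\infty$. Here $\sigma\neq0$, since $\Phi$ is not affine. Consequently
$$S(T):=\frac{U(T)}{T-A}=m+q_0a_1+q_0\int\frac{x\,\sigma(dx)}{(x+A)(x+T)},$$
extended continuously at $A$, satisfies $S>0$ and $S'<0$. By Cauchy–Schwarz, $2(S')^2\le SS''$. Hence $1/S$ is positive and concave, with positive derivative. Also $U>0$ on $(A,B]$.

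*Step 3: a tangency.* By the definition of $q_0$, the function
$$F:=c^2U+(1-c^2)N=2\sqrt T\Big[q_0\Big(\frac{c^2}\theta+\frac ch\Big)+(1-c^2)\cot\theta\Big]$$
is nonnegative on $[1,B]$ and vanishes at $T_*$. Thus $F'(T_*)=0$ and $N(T_*)<0$. Define a number $\alpha>0$ and an affine function $L$ by
$$\alpha=-\frac{2N(T_*)}{T_*-\beta},\qquad L(T)=N(T)+\alpha(T-\beta).$$
Using $c^2W=\frac14(1-c^2)(T-\beta)^2$, we get the identity
$$LF=c^2(UL-\alpha^2W)+(1-c^2)\Big(N+\frac\alpha2(T-\beta)\Big)^2 .$$
The left side and the last term both vanish to second order at $T_*$, and $c(T_*)\ne0$. So $UL-\alpha^2W$ also vanishes to second order there. On $[A,B)$,
$$UL-\alpha^2W=\alpha^2WS\Big(J-\frac1S\Big),\qquad J(T):=\frac{4L(T)}{\alpha^2(B-T)}=\text{const}+\frac{4L(B)}{\alpha^2(B-T)}.$$
Therefore $J$ and $1/S$ are tangent at $T_*$.

In particular $J'(T_*)>0$. This forces $L(B)>0$, so $J$ is strictly convex on $[A,B)$. A strictly convex function tangent to a concave function lies above it, strictly so away from the point of contact. Thus $J\ge1/S>0$, and
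$$L>0\ \text{ on }[A,B],\qquad UL\ge\alpha^2W\ \text{ on }[A,B],\ \text{ with equality only at }A\text{ and }T_*.\tag{5}$$

*Step 4: the vector $w$.* Put
$$w=b\big((m+\alpha)n-\alpha\langle n,v\rangle v\big).$$
Given $u$, take $\theta=\Theta(u)$, so that $c=\langle u,n\rangle$. Write $\xi=\langle u,v\rangle$ and $\eta=\sqrt{1-\xi^2}$. Projecting $n$ and $v$ onto $u^\perp$ shows that $|\langle n,v\rangle-c\xi|\le\sqrt{1-c^2}\,\eta$. Hence
$$2\sqrt T\langle w,u\rangle\ge(m+\alpha)(T-\beta)-\alpha(T-\beta)\xi^2-2\alpha\sqrt W|\xi|\eta .$$
Adding $2\sqrt T\,g_{q_0}=q_0\Phi\,\xi^2+(1-T)\eta^2$ gives
$$2\sqrt T\big(g_{q_0}(\Theta(u),u)+\langle w,u\rangle\big)\ge U\xi^2-2\alpha\sqrt W|\xi|\eta+L\eta^2\ge0,\tag{6}$$
by (5). Integrating (4) and using $\int\langle w,u\rangle\,d\nu=0$ proves $\int g_q\,d\nu\ge0$.

*Step 5: equality.* Suppose that the integral is zero. Then, almost everywhere, (4) is an equality and the quadratic form in (6) vanishes. Hence $\theta=\Theta(u)$ and $T\in\{A,T_*\}$ almost everywhere.

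Since $c(T_*)>0$ and $\int\langle u,n\rangle\,d\nu=0$, the set $\{T=A\}$ has positive mass. On it $u=-n$, and the quadratic form equals $L(A)\eta^2$. So $v=\pm n$. Equality in (4) on this set then gives $q=q_0$. Hence $Q(r)=q$, that is, $r=r_p$. ∎

## 4. Proof of Theorem A(1)

### Comparison geometry

We use two standard facts. Closed balls of radius less than $r_M$ are strongly convex. Also, where $0<\rho(\cdot,y)<2r_M$, the function $\rho=\rho(\cdot,y)$ is smooth and
$$\nabla^2\rho\ge\cot\rho\,\big(\langle\cdot,\cdot\rangle-d\rho\otimes d\rho\big).\tag{7}$$
Thus $f=\cos\rho(\gamma(\cdot),y)$ satisfies $f''+f\le0$ along unit-speed geodesics $\gamma$ in $B(y,2r_M)$. By Sturm comparison, for $x,y,z\in K$,
$$\cos\rho(z,y)\le\cos\rho(x,z)\cos\rho(x,y)+\sin\rho(x,z)\sin\rho(x,y)\cos\angle_x(z,y).\tag{8}$$

The next lemma is Afsari's reflection argument [A].

**Lemma 3.** *If $p\ge1$ and $\operatorname{supp}\mu\subset\bar B(a,r)$ with $r<r_M$, then $p$-means exist and all lie in $\bar B(a,r)$.*

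*Proof.* Minimizers exist because $H$ is continuous and proper. Suppose $\ell=\rho(a,x)>r$, and choose $r'$ with $r<r'<\min\{\ell,r_M\}$. We find a point strictly closer than $x$ to every $y\in\bar B(a,r)$.

If $\ell\ge2r'$, the point $a$ works. Otherwise, let $x'$ be the point of $[a,x]$ at distance $2r'-\ell$ from $a$. If $\rho(x,y)>2r'-\ell+r$, then $\rho(x,y)>\rho(x',y)$ by the triangle inequality.

If not, the triangle $axy$ has perimeter less than $4r'$, so $[a,x]\subset B(y,2r_M)$. The inequality $f''+f\le0$ then gives $\rho(x',y)\le\rho(\bar x',\bar y)$ in the spherical comparison triangle $\bar a\bar x\bar y$. The perpendicular bisector of $\bar x'\bar x$ is at distance $r'>r$ from $\bar a$. So $\bar y$ lies strictly on the side containing $\bar a$ and $\bar x'$, and $\rho(\bar x',\bar y)<\rho(\bar x,\bar y)=\rho(x,y)$. ∎

### Second derivatives

The function $H$ is $C^1$ near $K$, but need not be $C^2$. For $x\in K$ and a unit vector $v\in T_xM$, put
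$$\mathcal H(x,v)=\int\nabla^2\rho^p(\cdot,y)(x)(v,v)\,\mu(dy)\in(-\infty,\infty],$$
with integrand $+\infty$ at $y=x$. For $y\neq x$, write $\log_xy=\theta u$ with $|u|=1$. By (7), the integrand is at least $p\theta^qg_q(\theta,u)$. It is therefore bounded below and tends to $+\infty$ as $\theta\to0$. By Fatou's lemma, $\mathcal H$ is lower semicontinuous.

Along a unit-speed geodesic $\gamma$ in $K$, the function $\rho(\gamma(\tau),y)^p$ is either smooth or equal to $|\tau-\tau_0|^p$. In both cases its derivative is absolutely continuous. Tonelli's theorem shows that $(H\circ\gamma)'$ is a primitive of $\mathcal H(\gamma,\gamma')$.

Consequently, if $x\in\operatorname{int}K$ is critical and $\lambda'<\min_v\mathcal H(x,v)$, there is $\varepsilon>0$ such that
$$\frac d{d\tau}H(\exp_x\tau v)\ge\lambda'\tau\qquad(|v|=1,\ 0\le\tau\le\varepsilon).\tag{9}$$

**Lemma 4.** *For $x\in K\setminus\{a\}$, let $n$ be the unit vector at $x$ pointing to $a$. If $\rho(x,a)\ge r$, then $\langle\nabla H(x),n\rangle<0$. At any critical point $x\in K$ we have $\mathcal H(x,v)\ge0$. Equality is possible only if $r=r_p$, $\mu(B(a,r))=0$, $x\ne a$ and $v=\pm n$.*

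*Proof.* Put $s=\rho(x,a)$, and choose $n$ arbitrarily if $s=0$. By (8) with $z=a$, every $y\in\bar B(a,r)\setminus\{x\}$ satisfies (3), strictly if $\rho(a,y)<r$. Also $\nabla H(x)=-p\int\theta^qu\,d\mu$. If $s\ge r$, then (3) forces $\langle u,n\rangle>0$, which proves the first assertion.

So a critical point has $s<r$. If it is an atom of $\mu$, then $\mathcal H(x,v)=\infty$. Otherwise, apply Lemma 2 to the image $\nu$ of $\theta^q\mu$ under $y\mapsto(\theta,u)$. ∎

By Lemmas 3 and 4, it remains to show that $H$ has only one critical point in $K$.

### Case 1: $r<r_p$ or $\mu(B(a,r))>0$

By Lemma 4 and (9), the critical points are isolated strict local minima. There are finitely many, say $e_1,\dots,e_j$.

A partition of unity gives a smooth vector field $Y$ near $K$ with three properties: it equals $x\mapsto\log_xe_i$ near each $e_i$; it points strictly inward on $\partial K$; and $dH(Y)<0$ at every noncritical point of $K$. Indeed, near a noncritical point one can use a smooth field close to $-\nabla H$, and the last two conditions are convex in $Y$.

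The flow of $Y$ preserves $K$ and has $H$ as a strict Lyapunov function. So every trajectory accumulates at some $e_i$, and hence converges to it. The basins of the $e_i$ are nonempty, disjoint and relatively open, and they cover $K$. Since $K$ is connected, $j=1$.

### Case 2: $r=r_p$, $\mu(B(a,r))=0$ and $M=\mathbb S^d$

The critical set $Z$ of $H$ in $K$ is a compact subset of $B(a,r)$, where $H$ is real analytic. Each $x\in Z$ is also critical for $(1-\varepsilon)\mu+\varepsilon\delta_x$, so by Case 1 it is the $p$-mean of that measure. Letting $\varepsilon\to0$ shows that $Z$ is exactly the set of $p$-means of $\mu$.

We claim that $Z$ is finite. Otherwise, choose a non-isolated point $x$ of $Z$ that is farthest from $a$ among such points. The Hessian at $x$ is singular. By Lemma 4, $x\neq a$ and its kernel is exactly $\mathbb Rn$.

Apply the analytic implicit function theorem to $d-1$ independent components of $\nabla H$. It shows that, near $x$, the set $Z$ lies in a regular analytic curve tangent to $n$. On this curve $H$ takes its minimum value at points accumulating at $x$, so it is constant. The curve therefore consists of non-isolated points of $Z$, some of them farther from $a$ than $x$. This contradiction proves the claim.

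If $Z$ had two points, both would be strict local minima. For small $\varepsilon$, the function $(1-\varepsilon)H+\varepsilon\rho^p(\cdot,a)$ would then have two local minima in $B(a,r)$, contradicting Case 1.

### Case 3: general $M$

Let $x\in K$ be critical. Choose $\bar x\in\mathbb S^d$ and a linear isometry $\iota:T_xM\to T_{\bar x}\mathbb S^d$. Put $\Psi=\exp_{\bar x}\circ\,\iota\circ\log_x$ on $K$. This map is injective, preserves distances and angles at $x$, and is 1-Lipschitz by (8).

Thus $\Psi_*\mu$ is supported in $\bar B(\Psi a,r)$, and $\bar x\in B(\Psi a,r)$ is critical for its cost function $\bar H$. By Cases 1 and 2, $\bar x$ is the unique minimizer of $\bar H$. For every $x'\in K\setminus\{x\}$,
$$H(x')\ge\bar H(\Psi x')>\bar H(\bar x)=H(x).$$
Only one point $x$ can have this property. ∎

## 5. Proof of Theorem A(2)

A step from $X_{k-1}\in K$ moves towards $P_k$ and has length at most $R-r$. Until it reaches $P_k$, it lies in $K$ by convexity. If it passes $P_k$, it stays within $R-r$ of $P_k$. So every step lies entirely in $K$.

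Since $\nabla H$ need not be Lipschitz, we use a smoothed Lyapunov function. Fix $\varepsilon>0$. By part (1), $|\nabla H|$ is bounded away from zero on the compact set $D=K\cap\{H\ge H(e)+\varepsilon\}$. By $C^1$ approximation, there is a smooth $\tilde H$ with $|\tilde H-H|\le\varepsilon$ on $K$ and $\langle\nabla\tilde H,\nabla H\rangle\ge c_1>0$ on $D$.

The function $V=(\tilde H-H(e)-2\varepsilon)_+^3$ is $C^2$ and vanishes on $K\setminus D$. Hence $\langle\nabla V,\nabla H\rangle\ge c_2V$ on $K$ for some $c_2>0$. Taylor's formula along a step gives
$$\mathbb E[V(X_k)\mid P_1,\dots,P_{k-1}]\le(1-c_2t_k)V(X_{k-1})+Ct_k^2 .$$
Therefore
$$V(X_k)+c_2\sum_{j\le k}t_jV(X_{j-1})+C\sum_{j>k}t_j^2$$
is a nonnegative supermartingale. Almost surely, $V(X_k)$ converges and $\sum t_kV(X_{k-1})<\infty$. Since $\sum t_k=\infty$, the limit is zero.

It follows that $\limsup H(X_k)\le H(e)+3\varepsilon$ almost surely. Let $\varepsilon\to0$ along a sequence. By compactness and uniqueness, $X_k\to e$ almost surely. Convergence in $L^2$ follows because $K$ is bounded. ∎

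## 6. Proof of Theorem B

Since $Q(r)>q$, choose $(s,\theta_0)$ in (2) with $E(r,s,\theta_0)>q$. Then $h=r-s>0$, $\theta_0>\pi/2$ and $c_0=c(r,s,\theta_0)\in(0,1)$.

Let $\gamma:[0,2r]\to\bar B(a,r)$ be a unit-speed diameter, and put $y_0=\gamma(0)$. Let $y_\pm$ be the points at distance $\theta_0$ from $\gamma(h)$, in the directions making angles $\pm\arccos c_0$ with $\gamma'(h)$. By the cosine law, they lie on the boundary of the ball. For $\kappa>0$, consider the measure proportional to $\kappa\delta_{y_0}+\frac12(\delta_{y_+}+\delta_{y_-})$. Let $H_\kappa$ be its cost function before normalization.

Put $\theta(\tau)=\rho(\gamma(\tau),y_\pm)$ and $c(\tau)=-\theta'(\tau)$. Let $\gamma(\tau_m)$ be the midpoint of $y_+y_-$. Then $\cos\theta(\tau)=\cos\theta(\tau_m)\cos(\tau-\tau_m)$. So $\theta$ has its unique minimum at $\tau_m$, we have $c>0$ exactly on $[0,\tau_m)$, and $c'=-(1-c^2)\cot\theta$. In particular $0<h<\tau_m$, so the three points are not on one great circle. For $\tau>0$,
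$$(H_\kappa\circ\gamma)'(\tau)=p\tau^q\big(\kappa-\varphi(\tau)\big),\qquad\varphi(\tau)=\frac{\theta(\tau)^qc(\tau)}{\tau^q}.\tag{10}$$
The choice of $(s,\theta_0)$ gives
$$\frac{\varphi'(h)}{\varphi(h)}=-\frac1{c_0}\Big[q\Big(\frac{c_0^2}{\theta_0}+\frac{c_0}h\Big)+(1-c_0^2)\cot\theta_0\Big]>0.\tag{11}$$

**Part (1).** Suppose that the $p$-mean is unique for every $\kappa>0$. By reflection symmetry and Lemma 3, it has the form $\gamma(\tau(\kappa))$. By compactness and uniqueness, $\tau(\kappa)$ is continuous, tends to $\tau_m$ as $\kappa\to0$, and tends to 0 as $\kappa\to\infty$.

So $\tau(\kappa)=h$ for some $\kappa$. Then (10) gives $\kappa=\varphi(h)$, and (11) gives $(H_\kappa\circ\gamma)''(h)<0$. This contradicts minimality.

**Part (2).** We first find $\kappa$ and $x_1$ such that $H_\kappa(x_1)>H_\kappa(\gamma(h))$ and $H_\kappa$ increases radially near $x_1$.

Suppose $p>1$. Since $\varphi(0+)=\infty$, the function $\varphi$ has a smallest minimizer $\tau_0$ on $(0,h]$, and $\tau_0<h$ by (11). For $\kappa=\varphi(\tau_0)$, (10) gives $H_\kappa(\gamma(\tau_0))>H_\kappa(\gamma(h))$. By the mean value theorem, there are $\tau_1<\tau_0$ arbitrarily close to $\tau_0$ with $\varphi'(\tau_1)<0$. Take $\kappa=\varphi(\tau_1)$ and $x_1=\gamma(\tau_1)$, with $\tau_1$ so close to $\tau_0$ that $H_\kappa(x_1)>H_\kappa(\gamma(h))$.

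By symmetry, $x_1$ is critical and its Hessian is diagonal in the directions along and across $\gamma$. The first entry is $-p\tau_1^q\varphi'(\tau_1)>0$. With $\theta$ and $c$ evaluated at $\tau_1$, the second is
$$p\theta^q\big[c\cot\tau_1+c^2\cot\theta+q(1-c^2)/\theta\big].$$
We have $\tau_1<r<\pi/2$, and $\theta\le2r-\tau_1<\pi-\tau_1$ by the triangle inequality through $a$. Hence $\cot\tau_1>\max\{0,-\cot\theta\}$, and the second entry is positive too.

Suppose $p=1$. On $[0,h]$ we have $\theta>\pi/2$, so $\varphi=c$ is strictly increasing. Take $x_1=y_0$ and $\kappa$ slightly larger than $c(0)$. Then $H_\kappa(x_1)>H_\kappa(\gamma(h))$ by (10). Near $x_1$, the radial derivative of $H_\kappa$ is at least $\kappa-c(0)-o(1)>0$.

In either case, choose $\varepsilon$ so small that $\bar B(x_1,\varepsilon)$ lies in $B(a,\pi/2)$, contains no $p$-mean, and $H_\kappa$ increases radially on it. Put $V=\rho^2(\cdot,x_1)$. Toponogov's inequality on the sphere gives
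$$V(\exp_xz)\le V(x)+\langle\nabla V(x),z\rangle+|z|^2 .$$
Until the exit time $\mathsf T$ from $B(x_1,\varepsilon)$, the conditional mean of the linear term is nonpositive. Hence $\mathbb EV(X_{k\wedge\mathsf T})\le p^2\pi^{2q}\sum_jt_j^2$, and
$$\mathbb P(\mathsf T<\infty)\le p^2\pi^{2q}\varepsilon^{-2}\sum_jt_j^2 .\qquad∎$$

## 7. Proof of Theorem C

On $K$ we have $\|\nabla^2\rho^p(\cdot,y)\|\le C\rho(\cdot,y)^{p-2}$. So if $I<\infty$, then $\mathcal H(e,v)=\langle\Lambda v,v\rangle$, and $\lambda>0$ by Lemma 4. If $I=\infty$, then (7) gives $\mathcal H(e,\cdot)\equiv\infty$, and we put $\lambda=\infty$.

Put $z_k=\log_eX_k$ and
$$G(x,y)=d_x\log_e\big(\nabla\rho^p(\cdot,y)(x)\big),\qquad \bar G(x)=\int G(x,y)\,\mu(dy).$$
The map $G$ is bounded and continuous on $K\times K$. Since $\log_e$ is smooth on $K$,
$$z_k=z_{k-1}-t_kG(X_{k-1},P_k)+O(t_k^2),\tag{12}$$
with a deterministic constant in the remainder.

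**A localized moment bound.** Take $\lambda'\in(1/(2\delta),\lambda)$. By (9) and the Gauss lemma, there is $\varepsilon>0$ such that $\langle z,\bar G(\exp_ez)\rangle\ge\lambda'|z|^2$ for $|z|\le\varepsilon$. Put
$$\Omega_{N,k}=\{|z_j|\le\varepsilon\text{ for }N\le j\le k\},\qquad a_k=\mathbb E\big[|z_k|^2;\Omega_{N,k}\big].$$
For large $N$ and $k>N$, (12) gives $a_k\le(1-2\lambda'\delta/k)a_{k-1}+C/k^2$, with $C$ independent of $N$ and $\lambda'$. Iterating yields
$$\limsup_k\,k\,\mathbb E\big[|z_k|^2;\Omega_{N,\infty}\big]\le\frac C{2\lambda'\delta-1}.\tag{13}$$
By Theorem A, $\mathbb P(\Omega_{N,\infty})\to1$ as $N\to\infty$. If $I=\infty$, apply Markov's inequality, let $N\to\infty$, and then let $\lambda'\to\infty$. This proves part (2).

**Linearization when $I<\infty$.** For $y\ne e$,
$$|G(x,y)-G(e,y)|\le C\rho(x,e)\,\rho(e,y)^{p-2}.$$
If $\rho(e,y)\ge2\rho(x,e)$, this follows by integrating the derivative along $[e,x]$. Otherwise, both terms on the left are $O(\rho(x,e)^{p-1})$, which gives the same bound. Dominated convergence now yields $\bar G(\exp_ez)=\Lambda z+o(|z|)$. For large $k$, (12) becomes
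$$z_k=\Big(\mathrm{Id}-\frac{\delta\Lambda}k\Big)z_{k-1}+\frac\delta k(\zeta_k+m_k+b_k).$$
The three terms are as follows.

- The vectors $\zeta_k=-G(e,P_k)$ are i.i.d., bounded and centred, with covariance $\Gamma$.
- The vectors $m_k=G(e,P_k)-G(X_{k-1},P_k)+\bar G(X_{k-1})$ are martingale differences. By Theorem A and dominated convergence, $\mathbb E|m_k|^2\to0$.
- The remainder satisfies $|b_k|\le\epsilon_k|z_{k-1}|+C/k$, where the $\epsilon_k$ are uniformly bounded and tend to zero almost surely. By (13) and Cauchy–Schwarz, $\mathbb E[|b_k|;\Omega_{N,\infty}]=o(k^{-1/2})$.

Take the coordinate along an eigenvector of $\delta\Lambda$, with eigenvalue $\chi>1/2$. For a fixed large $k_0$, put $\pi_k=\prod_{k_0<j\le k}(1-\chi/j)$, so that $\pi_k\sim C'k^{-\chi}$ with $C'>0$. In this coordinate,
$$\frac k{\sqrt n}z_k=\frac{k\pi_k}{\sqrt n}\Big(z_{k_0}+\delta\sum_{k_0<j\le k}\frac{\zeta_j+m_j+b_j}{j\pi_j}\Big).$$
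Let $k/n$ range over a compact subinterval of $(0,\infty)$. The prefactor is then $O(n^{1/2-\chi})$, so the initial term vanishes uniformly.

By Doob's inequality, the supremum of the contribution of the $m_j$ has second moment at most
$$Cn^{1-2\chi}\sum_{j\le Cn}j^{2\chi-2}\,\mathbb E|m_j|^2\to0.$$
On $\Omega_{N,\infty}$, the supremum of the contribution of the $b_j$ has expectation at most
$$Cn^{1/2-\chi}\sum_{j\le Cn}o(j^{\chi-3/2})\to0.$$
Both contributions therefore vanish locally uniformly in probability.

For $k=\lfloor nt\rfloor$, the remaining term is
$$(1+o(1))\,\delta\,t^{1-\chi}\,n^{-1/2}\sum_{k_0<j\le nt}w_j\,(j/n)^{\chi-1}\zeta_j,$$
with deterministic weights $w_j\to1$. The summands are independent and centred. After multiplication by $n^{-1/2}$, they are uniformly $O(n^{-1/2}+n^{1/2-\chi})$, so Lindeberg's condition holds.

For eigencoordinates $i,l$, the covariance of the normalized sums converges to $\Gamma_{il}\int_0^t\tau^{\chi_i+\chi_l-2}d\tau$. The functional central limit theorem for independent triangular arrays gives their joint convergence to the processes $\int_0^t\tau^{\chi_i-1}(\Gamma^{1/2}d\mathsf W_\tau)_i$. Multiplying by $\delta t^{1-\chi_i}$ proves part (1). ∎

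## References

[A] B. Afsari, Riemannian $L^p$ center of mass: existence, uniqueness, and convexity, *Proc. Amer. Math. Soc.* 139 (2011), 655–673.

[ADPY] M. Arnaudon, C. Dombry, A. Phan, L. Yang, Stochastic algorithms for computing means of probability measures, *Stochastic Process. Appl.* 122 (2012); arXiv:1106.5106.

[AM] M. Arnaudon, L. Miclo, A stochastic algorithm finding generalized means on compact manifolds, arXiv:1305.6295.

[B] S. Bonnabel, Stochastic gradient descent on Riemannian manifolds, *IEEE Trans. Automat. Control* 58 (2013), 2217–2229.

[BBS] Y. Boukhateb, V.-E. Brunel, A. J. Stromme, Geometry and barycenters in large CAT($\kappa$) spaces, arXiv:2610.17909.

[FB] K. Flamand, V.-E. Brunel, Functional central limit theorem for stochastic gradient descent, arXiv:2602.15538.

[S] C. Schötz, Weighted power Fréchet means in metric spaces with curvature bounded above, arXiv:2610.00501.

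[SSV] R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed., De Gruyter, 2012.

[Y] T. Yokota, Convex functions and $p$-barycenter on CAT(1)-spaces of small radii, *Tsukuba J. Math.* 41 (2017).
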